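# A short proof of Keller's conjecture on invariant measures of $\mathscr B$-free systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dymek, Kułaga-Przymus and Sell described all invariant measures of a $\mathscr B$-free subshift whose minimal component is generated by a regular Toeplitz sequence. This settled a conjecture of Keller. We give a short proof of their theorem from the definitions. Its main step is a correlation inequality, obtained by resampling finitely many $p$-adic coordinates. As a by-product, we show that the description holds if and only if the minimal component is uniquely ergodic.

## 1. Introduction

Let $\Sigma=\{0,1\}^{\mathbb Z}$, with the left shift $\sigma$ and the coordinatewise order. We write $\mathcal P(X)$ for the set of invariant Borel probability measures of a system $X$.

Fix any $\mathscr B\subseteq\mathbb N$. Let $\eta\in\Sigma$ be the indicator of the integers with no divisor in $\mathscr B$, and let $X_\eta$ be its orbit closure. Let $H$ be the closure of the diagonal image of $\mathbb Z$ in $\prod_{b\in\mathscr B}\mathbb Z/b\mathbb Z$, with Haar measure $m$ and the rotation $h\mapsto h+1$. Put
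$$W=\{h\in H: h_b\ne0\text{ for all }b\in\mathscr B\},\qquad U=\operatorname{int}W,\qquad \underline W=\overline U .$$
For $A\subseteq H$, define $\varphi_A:H\to\Sigma$ by $\varphi_A(h)(n)=\mathbf 1_A(h+n)$. Set
$$\varphi=\varphi_W,\qquad \underline\varphi=\varphi_{\underline W},\qquad X_\varphi=\overline{\varphi(H)},\qquad \nu_\eta=\varphi_*m .$$
The measure $\nu_\eta$ is the *Mirsky measure*. Since $\varphi(n)=\sigma^n\eta$, we have $X_\eta\subseteq X_\varphi$. Define
$$M_H(h,z)=\underline\varphi(h)+z\cdot\big(\varphi(h)-\underline\varphi(h)\big),\qquad 
\mathcal K=\{(M_H)_*\rho:\rho\in\mathcal P(H\times\Sigma)\}.$$
The rotation is uniquely ergodic, so these $\rho$ are exactly the joinings $m\vee\kappa$ with $\kappa\in\mathcal P(\Sigma)$.

Finally, let $D$ be the set of $d\in\mathbb N$ such that $d\mathcal A\subseteq\mathscr B$ for some infinite pairwise coprime set $\mathcal A$. Let $\eta^*$ be the indicator of the integers with no divisor in $\mathscr B\cup D$. It is a Toeplitz sequence and generates the unique minimal subsystem $X_{\eta^*}$ of $X_\eta$ [K2], although we shall not need this. It is *regular* if the union of the progressions $r+q\mathbb Z$, $q\le N$, on which it is constant has density tending to $1$ as $N\to\infty$.

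**Theorem 1** (Dymek, Kułaga-Przymus and Sell [DKS, Theorem A]). *If $\eta^*$ is regular, then*
$$\mathcal P(X_\eta)=\mathcal P(X_\varphi)=\mathcal K .$$

### Previous work

Kułaga-Przymus, Lemańczyk and Weiss [KLW] described $\mathcal P(X_\eta)$ for infinite pairwise coprime $\mathscr B$ with $\sum 1/b<\infty$. Their result was extended to the hereditary closure of every $X_\eta$ in [DKKL]. Keller [K2] conjectured that $\mathcal P(X_\varphi)\subseteq\mathcal K$ in the regular case.

The only proof of Theorem 1 known to me is that of [DKS]. Its approximation argument was later placed in a general framework in [KLR]. The proof has two halves.

- To show $\mathcal K\subseteq\mathcal P(X_\eta)$, it replaces $\mathscr B$ by its tautification [DKKL]. It then uses Keller's theorem on taut sets [K1], Keller's generalized heredity theorem [K2], the joint quasi-genericity of $(\eta^*,\eta)$, and a theorem on lifting quasi-generic points to joinings.
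- To show $\mathcal P(X_\varphi)\subseteq\mathcal K$, it uses periodic approximations from above and below, generic points, ergodic decomposition, and the Arsenin–Kunugui selection theorem.

### What is new

Section 2 is a complete proof of Theorem 1 that uses none of these tools and quotes no result about $\mathscr B$-free systems or sets of multiples. The first half rests on the elementary inequality in Lemma 1, which holds for every $\mathscr B$, taut or not. The second half is a single lift of an invariant measure through a continuous map.

The method also gives the following result, proved in Section 3.

**Theorem 2.** *Let $\mathscr B\subseteq\mathbb N$ be arbitrary.*

*(a) $\mathcal P(X_\varphi)=\mathcal P(X_\eta)=\mathcal P(\operatorname{supp}\nu_\eta)$.*

*(b) This set equals $\mathcal K$ if and only if $X_{\eta^*}$ is uniquely ergodic.*

Keller [K2] asked whether an invariant measure can live on $X_\varphi\setminus X_\eta$ or on $X_\eta\setminus\operatorname{supp}\nu_\eta$. Part (a) says that none can. In [DKS] this was obtained under the regularity assumption.

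Several ideas below come from earlier work. Working in $H\times\Sigma$ is the viewpoint of Keller and Richard [KR]. Keller [K2] observed that the bounds $\varphi_U$ and $\varphi$ define a closed set, and Lemma 4 is his. Lemma 2 is a known consequence of the Davenport–Erdős theorem (see [DKKL]), and our proof is a probabilistic form of the Dirichlet series argument in [DE]. Lemma 1 builds on the observation, used in [DKKL] and [K1], that a large prime divides at most one element of a short interval.

## 2. Proof of Theorem 1

### Conventions

We use one standard fact.

**Lifting.** *If $f:Y\to Y'$ is a continuous equivariant map of compact metric systems, then every invariant probability measure carried by $f(Y)$ is the image of an element of $\mathcal P(Y)$.*

To see this, take any probability measure on $Y$ with the given image, average it along the dynamics, and pass to a limit point.

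We may replace $H$ by the profinite integers $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$. Indeed, the natural surjection $\pi:\widehat{\mathbb Z}\to H$ is continuous and open, so $\pi^{-1}$ commutes with interior and closure. The two codings defined by the window $\pi^{-1}W$ are therefore $\varphi\circ\pi$ and $\underline\varphi\circ\pi$. Thus $X_\varphi$ and $\nu_\eta$ are unchanged, and by Lifting so is $\mathcal K$. From now on,
$$H=\widehat{\mathbb Z},\qquad W=\{h\in H: b\nmid h\text{ for all }b\in\mathscr B\}.$$

A *class* modulo $q$ is a set $h+qH$. The classes form a countable base of clopen sets, and $W$ is closed. For finite $I,J\subset\mathbb Z$, put
$$O_I=\{h:\varphi(h)=0\text{ on }I\},\qquad W_J=\{h:\varphi(h)=1\text{ on }J\}.$$

### Forcing zeros does not destroy ones

**Lemma 1.** *Let $I,J\subset\mathbb Z$ be finite and disjoint. Let $q\geq1$ be a multiple of every $j-i$ with $i\in I$ and $j\in J$. If a class $V$ modulo $q$ meets $O_I$, then there is a class $V'\subseteq V\cap O_I$ with*
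$$m(W_J\mid V')\ \ge\ m(W_J\mid V).$$

*Proof.* Take $u\in V\cap O_I$, and for each $i\in I$ choose $b_i\in\mathscr B$ dividing $u+i$. Let $Q$ be the least common multiple of $q$ and the $b_i$. Then $V'=u+QH$ lies in $V\cap O_I$.

Let $g$ be uniformly distributed in $V$. For each prime $p$ dividing $Q/q$, replace the coordinate $g_p$ by an independent uniform element of $u_p+Q\mathbb Z_p$. The resulting point $g'$ is uniformly distributed in $V'$.

We claim that, for $j\in J$, every prime power $p^k$ dividing $g'+j$ also divides $g+j$. This is clear if $p\nmid Q/q$, since then $g'_p=g_p$. Otherwise, let $p^e$ be the exact power of $p$ dividing $q$. Then $p^{e+1}$ divides some $b_i$, and hence divides $g'+i$. It does not divide $j-i$, so it does not divide $g'+j$. Thus $k\le e$, and the claim follows from $g\equiv g'\pmod q$.

So every divisor of $g'+j$ divides $g+j$. Hence $g\in W_J$ implies $g'\in W_J$. ∎

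### From positive measure to an integer

**Lemma 2.** *If $V$ is a class, $J$ is finite and $m(V\cap W_J)>0$, then $V\cap W_J$ contains an integer.*

*Proof.* For $s>1$, let $\mu_s$ be the probability measure giving mass $n^{-s}/\zeta(s)$ to each $n\in\mathbb N\subset H$. As $s\downarrow1$, we have $\mu_s(C)\to m(C)$ for every clopen $C$, because the sum of $n^{-s}$ over a residue class modulo $q$ is $\zeta(s)/q+O(1)$. Since the weights decrease, we also have $|\mu_s(A-j)-\mu_s(A)|\le |j|/\zeta(s)\to0$ for every set $A$.

The $p$-adic valuations $v_p$ are independent under both $\mu_s$ and $m$, and
$$\mu_s(v_p\ge k)=p^{-ks}\le p^{-k}=m(v_p\ge k).$$
Membership in $W$ depends only on the valuations and is preserved when they are lowered. Coupling them monotonically gives $\mu_s(W)\ge m(W)$.

Choose a clopen $C\supseteq W$ with $|J|\,m(C\setminus W)<m(V\cap W_J)$. By the above, $\limsup_{s\downarrow1}\mu_s(C\setminus W)\le m(C\setminus W)$. The set $V\cap W_J$ is obtained from the clopen set $V\cap\bigcap_{j\in J}(C-j)$ by removing the sets $(C\setminus W)-j$, $j\in J$. Hence
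$$\liminf_{s\downarrow1}\mu_s(V\cap W_J)\ \ge\ m(V\cap W_J)-|J|\,m(C\setminus W)>0 .$$
As $\mu_s$ is carried by $\mathbb N$, the lemma follows. ∎

### Points of $X_\eta$

There are countably many sets $V\cap W_J$ with $V$ a class and $J$ finite. Remove from $H$ all those that are null, and call the remainder $\Omega$. Then $m(\Omega)=1$.

**Lemma 3.** *Let $h\in\Omega$ and $x\le\varphi(h)$. Suppose that $h\in\overline{O_I}$ for every finite set $I$ on which $x$ vanishes. Then $x\in X_\eta\cap\operatorname{supp}\nu_\eta$.*

*Proof.* Let $F\subset\mathbb Z$ be finite. Write $F=I\cup J$, with $x=0$ on $I$ and $x=1$ on $J$. Take $q$ as in Lemma 1 and put $V=h+qH$. By hypothesis, $V$ meets $O_I$. The set $V\cap W_J$ contains the point $h\in\Omega$, so it has positive measure.

Lemma 1 gives a class $V'\subseteq O_I$ with $m(V'\cap W_J)>0$. Every $g\in V'\cap W_J$ satisfies $\varphi(g)|_F=x|_F$. So the pattern $x|_F$ has positive $\nu_\eta$-measure, and by Lemma 2 it occurs in $\eta$. ∎

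To check the hypothesis of Lemma 3, we use the following observation, valid for finite $I$:
$$\underline\varphi(h)=0\text{ on }I\quad\Longrightarrow\quad h\in\overline{O_I}. \tag{1}$$
Indeed, the set $\{h:\underline\varphi(h)=0\text{ on }I\}$ is open. Its points outside $O_I$ lie in $\bigcup_{i\in I}(\partial W-i)$, which is nowhere dense because $W$ is closed.

### What regularity means

Let $W^*$ be the closed set of $h\in H$ with no divisor in $\mathscr B\cup D$, so that $\eta^*$ is the indicator of $W^*\cap\mathbb Z$. Then
$$U\subseteq\underline W\subseteq W^*\subseteq W. \tag{2}$$
Only $U\subseteq W^*$ needs proof. Suppose that $d\in D$ divides $h$, and let $q\ge1$. Choose $a$ coprime to $q$ with $da\in\mathscr B$. Since $\gcd(da,q)=\gcd(d,q)$ divides $h$, the class $h+qH$ contains a multiple of $da$. As $q$ was arbitrary, $h\notin U$.

**Lemma 4.** *If $\eta^*$ is regular, then $m(\underline W\setminus U)=0$.*

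*Proof.* If $\eta^*=1$ on $r+q\mathbb Z$, then the closure $r+qH$ lies in $W$, and hence in $U$. If $\eta^*=0$ on $r+q\mathbb Z$, then by (2) the open set $(r+qH)\cap U$ contains no integer. It is therefore empty, so $r+qH$ misses $\underline W$. In both cases $r+qH$ misses $\underline W\setminus U$. By regularity, the union of these classes has measure $1$. ∎

### Proof of the theorem

Clearly $\mathcal P(X_\eta)\subseteq\mathcal P(X_\varphi)$, so two inclusions remain.

**$\mathcal K\subseteq\mathcal P(X_\eta)$, for every $\mathscr B$.** Let $\rho\in\mathcal P(H\times\Sigma)$. Its first marginal is $m$, so $h\in\Omega$ for $\rho$-almost every $(h,z)$. The point $x=M_H(h,z)$ satisfies $\underline\varphi(h)\le x\le\varphi(h)$. By (1) and Lemma 3, $x\in X_\eta$ almost surely. Since $M_H$ is Borel and equivariant, $(M_H)_*\rho\in\mathcal P(X_\eta)$.

**$\mathcal P(X_\varphi)\subseteq\mathcal K$, when $\eta^*$ is regular.** Consider the invariant set
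$$Z=\{(h,x)\in H\times\Sigma:\ \varphi_U(h)\le x\le\varphi(h)\}.$$
It is compact, because $U$ is open and $W$ is closed. Its projection to $\Sigma$ is compact and contains $\varphi(H)$, so it contains $X_\varphi$. By Lifting, any $\nu\in\mathcal P(X_\varphi)$ is the second marginal of some $\rho\in\mathcal P(Z)$.

The first marginal of $\rho$ is $m$, so Lemma 4 gives $\varphi_U(h)=\underline\varphi(h)$ almost surely. Thus almost surely $\underline\varphi(h)\le x\le\varphi(h)$, which means that $M_H(h,x)=x$. Hence $\nu=(M_H)_*\rho$. ∎

## 3. Without regularity: proof of Theorem 2

Write $\varphi^*=\varphi_{W^*}$. Let $Y$ be the orbit closure of $(0,\eta^*)$ in $H\times\Sigma$. It projects onto $H$ and onto $X_{\eta^*}$. Since $W^*$ is closed and $\sigma^n\eta^*=\varphi^*(n)$,
$$y\le\varphi^*(h)\le\varphi(h)\qquad\text{for all }(h,y)\in Y. \tag{3}$$
In place of $Z$ we use the compact invariant set
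$$Z^*=\{(h,y,x):\ (h,y)\in Y,\ y\le x\le\varphi(h)\}.$$
Taking $x=\varphi(h)$ or $x=y$ shows that its projection to the last coordinate contains both $X_\varphi$ and $X_{\eta^*}$.

**Proof of (a).** Let $(h,y,x)\in Z^*$, and suppose that $x$ vanishes on a finite set $I$. Then so does $y$. Hence $h$ is a limit of integers $n$ with $\varphi^*(n)=0$ on $I$. By (2) and (1), these integers lie in $\overline{O_I}$, and so does $h$. Lemma 3 now gives $x\in X_\eta\cap\operatorname{supp}\nu_\eta$ whenever $h\in\Omega$.

Every invariant measure on $X_\varphi$ or on $X_{\eta^*}$ lifts to $Z^*$, where $h\in\Omega$ almost surely. It is therefore carried by $X_\eta\cap\operatorname{supp}\nu_\eta$. Since $X_\eta$ and $\operatorname{supp}\nu_\eta$ are subsets of $X_\varphi$, this proves (a). It also shows that $\mathcal P(X_{\eta^*})\subseteq\mathcal P(X_\eta)$. ∎

**Proof of (b).** Put $\nu^*=(\varphi^*)_*m$. Lemma 3, applied to $\mathscr B\cup D$ with $x=\varphi^*(h)$, shows that $\nu^*\in\mathcal P(X_{\eta^*})$.

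Suppose that $X_{\eta^*}$ is uniquely ergodic. Lift $\nu\in\mathcal P(X_\varphi)$ to $Z^*$. Both $y$ and $\varphi^*(h)$ then have law $\nu^*$, so by (3) they are equal almost surely. By (2), $\underline\varphi(h)\le x\le\varphi(h)$ almost surely. Thus $M_H(h,x)=x$ and $\nu\in\mathcal K$. The inclusion $\mathcal K\subseteq\mathcal P(X_\eta)$ was proved in Section 2 for all $\mathscr B$.

For the converse we need
$$m(\underline W)=m(W^*). \tag{4}$$
This is known from [K2], but we include a proof. The complement of $\underline W$ is a countable union of classes. By Lemma 2, applied to $\mathscr B\cup D$ with $J=\{0\}$, it therefore suffices to show that every integer in $W^*$ lies in $U$.

Let $n\in W\setminus U$ be an integer. Then $\mathscr B\neq\emptyset$, so $n\ne0$. For each $k$ the class $n+k!H$ is not contained in $W$, so some $b_k\in\mathscr B$ satisfies $\gcd(b_k,k!)\mid n$. Pass to a subsequence on which this gcd has a constant value $d$. Then $a_k=b_k/d$ is coprime to $k!/d$, and $a_k>1$ because $b_k\nmid n$. So the least prime factor of $a_k$ tends to infinity, and the $a_k$ contain an infinite pairwise coprime set. Thus $d\in D$ and $n\notin W^*$. This proves (4).

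Now suppose that $\mathcal P(X_\eta)=\mathcal K$, and let $\nu\in\mathcal P(X_{\eta^*})$. By the proof of (a), $\nu\in\mathcal K$. Hence
$$\int y(0)\,d\nu(y)\ \ge\ m(\underline W)=m(W^*).$$
Lift $\nu$ to $Y$. This inequality, together with (3) and invariance, forces $y=\varphi^*(h)$ almost surely. Hence $\nu=\nu^*$. ∎

**Remarks.** Keller [K3] constructed a set $\mathscr B$ for which $\eta=\eta^*$ is an irregular Toeplitz sequence with uniquely ergodic orbit closure. So Theorem 2(b) strictly extends Theorem 1.

By Theorem 2(a), $\mathcal P(X_\eta)$ depends only on $\nu_\eta$. The tautification $\mathscr B'$ of $\mathscr B$ has the same Mirsky measure [DKKL, Theorem C]. Therefore the identity $\mathcal P(X_\eta)=\mathcal P(X_{\eta'})$ of [DKS, Theorem C] holds without the regularity assumption.
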